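# Toric Hessians

Claude

*Autonomous unpublished manuscript*

Let $f\in\mathbf C[x_0,\dots,x_n]$ define a smooth hypersurface in $\mathbf P^n$. Let $J(f)$ be the ideal of its partial derivatives, and let $\operatorname{Res}$ be the Grothendieck residue with respect to them. Write
$$\partial_if(x)-\partial_if(y)=\sum_j b_{ij}(x,y)(x_j-y_j),\qquad \det(b_{ij})=\sum_\nu p_\nu(x)q_\nu(y).$$
The determinant is the Bezoutian of the partials. It has two classical properties (see [SS]).

**Reproducing Property.** *Every polynomial $g$ satisfies $g\equiv\sum_\nu\operatorname{Res}(g\,p_\nu)\,q_\nu \bmod J(f)$.*

**Hessian Property.** *The Hessian $\sum_\nu p_\nu q_\nu$ has residue $\dim \mathbf C[x]/J(f)$. Hence it generates the socle of this ring.*

The residue pairing computes the cup product on primitive cohomology, and it has poles along the discriminant. The first property says that its inverse is nevertheless given by a polynomial of degree $n+1$ in the coefficients of $f$.

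After constructing toric residues, Cox [C, §5] asked for a toric analog of the Hessian. We will prove both properties for nondegenerate ample hypersurfaces in every projective toric variety, simplicial or not. The resulting Hessian has degree $n+1$ in the coefficients, and its residue is the rank of the pure primitive cohomology. This answers Cox's question whenever that cohomology is nonzero. The construction also gives a polynomial quadratic relation of Legendre type for every family of such hypersurfaces.

The closest earlier result is the pairing of Borisov and Han [BHa]. It is an explicit sum of products of an arbitrary monomial and a monomial interior to the Newton cone. The cohomology of the compact hypersurface involves only interior monomials, so we need *both* factors to be interior. We achieve this with an intersection complex.

The problem is made precise in §1. In §2 we compute toric residues in a double complex, and in §3 we construct the intersection complex. The main theorem is proved in §4. In §5 we give a short closed formula when the Newton polytope has an interior lattice point, which includes all Calabi–Yau hypersurfaces. Quasi-smooth hypersurfaces and fields of positive characteristic are treated in §6, and the quadratic relations in §7.

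## §1. The Problem

Let $X$ be a projective toric variety of dimension $n\ge1$, with character lattice $M$, ray generators $n_\rho$ and homogeneous coordinate ring $S=\mathbf C[x_\rho]$. Put $\mathbf x=\prod_\rho x_\rho$, $\beta_0=\deg\mathbf x$ and $d=n+1$. Fix an ample Cartier class $\beta=[\sum b_\rho D_\rho]$ with polytope $\Delta$.

Let $L=\mathbf Z\times M$, with basis $e_0,\dots,e_n$, and let $\deg$ be the first coordinate on $L$. The cone $C\subset L_{\mathbf R}$ over $\{1\}\times\Delta$ is cut out by the forms $\ell_\rho(k,u)=kb_\rho+\langle u,n_\rho\rangle$. Its interior is $C^\circ$, and $A$ is its set of lattice points of degree one. The letter $m$ always denotes a lattice point. Setting $t^m=\prod_\rho x_\rho^{\ell_\rho(m)}$ gives
$$R=\bigoplus_{m\in C}\mathbf C\,t^m=\bigoplus_k S_{k\beta},\qquad I=\bigoplus_{m\in C^\circ}\mathbf C\,t^m=\bigoplus_k \mathbf x\,S_{k\beta-\beta_0}.$$
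The ring $R$ is Cohen–Macaulay with canonical module $I$ [C, §3].

Write $f\in S_\beta$ as $f=\sum_{a\in A}u_a$, where $u_a=c_at^a$. For $\sigma\subset A$, let $u_\sigma=\prod_{a\in\sigma}u_a$. Put
$$\theta_i=t_i\,\partial/\partial t_i,\qquad f_i=\theta_if,\qquad \mathfrak j=\langle f_0,\dots,f_n\rangle\subset R.$$
The $f_i$ have the same linear span as the $x_\rho\,\partial f/\partial x_\rho$. They generate an ideal $J_0(f)$ of $S$, and we set $J_1(f)=J_0(f):\mathbf x$. We call $f$ *nondegenerate* if the $f_i$ have no common zero on $X$, or equivalently if $\dim_{\mathbf C}R/\mathfrak j<\infty$.

For such $f$, define $\operatorname{res}:I\to\mathbf C$ as follows. It vanishes in degrees other than $d$. In degree $d$, it sends $\mathbf xg$ to the toric residue of $g$ with respect to $f_0,\dots,f_n$. By [C, §3 and Theorem 5.1]:

- $\operatorname{res}$ induces an isomorphism $(I/\mathfrak jI)_d\simeq\mathbf C$ and a perfect pairing $R/\mathfrak j\times I/\mathfrak jI\to\mathbf C$.
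- The element $\det(\theta_if_j)$, which is $\mathbf x$ times the toric Jacobian, has residue $n!\operatorname{vol}(\Delta)$.

The space of interest is
$$W=I/(I\cap\mathfrak j),\qquad W_k\simeq (S/J_1(f))_{k\beta-\beta_0}.$$
When $X$ is simplicial, $W_k$ is the primitive part of $H^{n-k,k-1}$ of the hypersurface [BC, §11]. In general, $W$ describes the lowest weight part of the primitive cohomology of the affine hypersurface [Bat]. The numbers $\dim W_k$ are the coefficients of the local $h^*$-polynomial of $\Delta$ [BM, §5]. Polytopes with $W=0$ are called *thin* [BKN].

Cox's question asks for an explicit nonzero element of
$$(S/J_1(f))_{d\beta-2\beta_0}.\tag{1}$$
This space has dimension at most one, and $g$ is nonzero in it exactly when $\operatorname{res}(\mathbf x^2g)\ne0$. Some hypothesis is needed: for $\beta=(1,1)$ on $\mathbf P^1\times\mathbf P^1$, the degree in (1) is negative. The natural hypothesis is $W\neq0$ (compare [V, §3]).

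## §2. Residues and Staircases

Faces will be faces of $C$, including $0$ and $C$. Choose an orientation $o_F$ of each face, with $o_0=1$, with rays oriented away from the origin, and with $o_C$ given by $e=e_0\wedge\cdots\wedge e_n$. If $G$ is a facet of $F$, define $[F:G]=\pm1$ by requiring that $b\wedge o_G$ be a positive multiple of $[F:G]\,o_F$ for $b\in F\setminus G$.

Let $N=\bigoplus N^{p,q}$ be a bigraded $R$-module with anticommuting differentials $\mu$ and $\partial$ of bidegrees $(1,0)$ and $(0,1)$. Let $N_F$ be its localization at the monomials of $F$. Define
$$\widehat E(N)=\bigoplus_F N_F\,[F],\qquad E(N)=\bigoplus_{F\ne0}N_F\,[F].$$
If $x$ has bidegree $(p,q)$, then $x[G]$ has bidegree $(p,q+\dim G-1)$, and we put
$$\mu(x[G])=(\mu x)[G],\qquad \delta(x[G])=(\partial x)[G]+(-1)^{p+q}\sum_F[F:G]\,x[F].$$
The sum is over the faces having $G$ as a facet. Thus $\widehat E(N)$ is a double complex and $E(N)$ is a subcomplex. For $x\in N$, let $\epsilon(x)=\sum_{\dim F=1}x[F]$.

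A *staircase* is a sequence $x_0,\dots,x_j$, with $j\le n$ and $x_i\in E(N)^{i,n-i}$, such that
$$\delta x_0=0,\qquad \delta x_i=\mu x_{i-1}\quad(1\le i\le j).$$
It *ends at* $r\in I$ if $j=n$ and $\mu x_n=\epsilon(re)$.

In this section we take $N=I\otimes\bigwedge L_{\mathbf C}$, with $\bigwedge^p$ in bidegree $(p,0)$, with $\partial=0$, and with
$$\mu=\sum_a u_a\,a\wedge{}=\sum_if_i\,e_i\wedge{}.$$
Write $E_I$ for $E(N)$. Note that $E_I^{0,n}=\mathbf C[L]\,[C]$.

Call a point of a face $F$ *general* if it lies in the relative interior of $F$, and every subspace spanned by elements of $A$ that contains the point also contains $F$. For $v$ general in $C$, put
$$D_v=\sum_\sigma|\det\sigma|\,u_\sigma\in I_d,$$
where $\sigma$ runs over the $d$-element subsets of $A$ whose cone contains $v$. This is the degree zero part of the formula in [BHa].

**Proposition 2.1.** *Let $f$ be nondegenerate.*

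*(i) For every $r\in I$, there is a staircase $y_0,\dots,y_n$ in $E_I$ that ends at $r$.*

*(ii) For any such staircase and any $m\in C$, the coefficient of $t^{-m}$ in $y_0$ is $\operatorname{res}(t^mr)$.*

*(iii) $\operatorname{res}(D_v)=1$.*

**Proof.** For $F\neq0$, the $f_i$ generate the unit ideal of $R_F$. Hence the Koszul differential $\mu$ is exact on $E_I$. Choose $y_n$ with $\mu y_n=\epsilon(re)$. Then $\mu\delta y_n=0$, so $\delta y_n=\mu y_{n-1}$ for some $y_{n-1}$. Continuing in this way proves (i).

Two staircases ending at $r$ differ by a cocycle for $\delta-\mu$. The total complex is acyclic, so their first terms differ by an element of $\delta E_I^{0,n-1}$. Every monomial $t^{m'}$ in such an element has $\ell_\rho(m')>0$ for some $\rho$. Thus, for $m\in C$, the coefficient of $t^{-m}$ in $y_0$ depends only on $r$.

Let $\tau(r)$ be the constant term of $y_0$. Multiplying the staircase by $t^m$ shows that the coefficient of $t^{-m}$ is $\tau(t^mr)$. By homogeneity, $\tau$ vanishes outside degree $d$. It also vanishes on $\mathfrak jI$, because if $re=\mu z$ with $z\in I\otimes\bigwedge^n$, then $0,\dots,0,\epsilon(z)$ ends at $r$.

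We next show $\tau(D_v)=1$, by a degree argument in the spirit of [So]. Let $a_1,\dots,a_j\in A$ and $\dim F=d-j$. Define $\chi(a_1,\dots,a_j;F)$ to be the sign of $(a_1\wedge\cdots\wedge a_j\wedge o_F)/e$ if $v\in\sum_i\mathbf R_{\ge0}a_i+F$, and zero otherwise. For a face $F$ of dimension $d-j+1$, we claim that
$$\sum_{i=1}^j(-1)^{i-1}\chi(a_1,\dots,\widehat{a_i},\dots,a_j;F)+(-1)^j\sum_G[F:G]\,\chi(a_1,\dots,a_j;G)=0.\tag{2}$$
Indeed, consider the addition map from the $(d+1)$-dimensional cone $\mathbf R_{\ge0}^j\times F$ to $C$. The fiber over $v$ is compact, since $\deg$ is positive on $C\setminus 0$. As $v$ is general, the fiber is either empty or a segment whose ends lie in the relative interiors of two facets. The left side of (2) counts these ends with the boundary orientation. One end enters the cone and the other leaves it, so their contributions cancel.

Order $A$, and for $0\le j\le n$ set
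$$y_j=(-1)^j\sum_{\dim F=d-j}\ \sum_{a_1<\cdots<a_j}\chi(a_1,\dots,a_j;F)\,u_{a_1}\cdots u_{a_j}\,a_1\wedge\cdots\wedge a_j\,[F].$$
When $\chi\ne0$, no facet contains both $F$ and all the $a_i$, so $y_j\in E_I$. Equation (2) gives $\delta y_j=\mu y_{j-1}$ for $j\le n$, and its case $j=d$ gives $\mu y_n=\epsilon(D_ve)$. Since $y_0=1\cdot[C]$, we obtain $\tau(D_v)=1$.

Finally, the Cauchy–Binet formula gives
$$\det(\theta_if_j)=\sum_\sigma(\det\sigma)^2u_\sigma=n!\int_{\{1\}\times\Delta}D_v\,dv .$$
Thus $\tau$ and $\operatorname{res}$ both take the value $n!\operatorname{vol}(\Delta)$ on this element. They are functionals on the line $(I/\mathfrak jI)_d$, so they are equal. This proves (ii) and (iii). $\square$

## §3. An Intersection Complex

Proposition 2.1 passes from $r$ to its residues by inverting $\mu$, and this is what introduces denominators. To go back, one inverts $\delta$, which does not involve $f$. We now construct a complex in which this can be done and the result still lies in $I$. It is a variant of Deligne's truncation construction [GM], in the language of exterior modules that Ishida [I] used for toric varieties.

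For a face $G$, let $\bigwedge_G$ be the exterior algebra of its complex span. We will construct finite-dimensional bigraded $\bigwedge_G$-modules $V_G$, on which vectors act with bidegree $(1,0)$. We will also construct maps $\partial_{GF}:V_F\to V_G$ of bidegree $(0,1)$ for $G\subseteq F$. These anticommute with the vectors in the span of $G$, and they are the components of a differential $\partial$.

Start with $V_C=\bigwedge_C$ in bidegrees $(p,0)$, and $\partial_{CC}=0$. Now let $G\ne C$, and suppose that all larger faces have been treated. Then
$$U_G=\bigoplus_{F\supsetneq G}V_F$$
is a complex and a $\bigwedge_G$-module. Let $c=d-\dim G$, and let $T_G\subset U_G$ be the submodule generated by the elements of total degree less than $c$. Put
$$U'_G=T_G+\partial T_G,\qquad V_G=s\,(U_G/U_G'),$$
where $s$ is a formal symbol of bidegree $(0,1)$. For $x\in U_G$ with class $\bar x$, define
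$$a\cdot s\bar x=-s\,\overline{ax},\qquad \partial_{GG}(s\bar x)=-s\,\overline{\partial x},\qquad \partial_{GF}(x)=s\bar x\quad(x\in V_F,\ F\supsetneq G).$$
These are the usual formulas for a mapping cone, so $\partial^2=0$ and the required anticommutation holds.

By construction and descending induction, for $G\ne C$,
$$V_G^{p,q}\ne0\ \Longrightarrow\ p\ge1,\quad q\ge1,\quad p+q\ge d-\dim G+1.\tag{3}$$
For the first inequality, note that $U_G^{0,\bullet}=\mathbf C$ has total degree $0<c$, and so lies in $T_G$.

Let $\mathbf C[G]$ be the semigroup ring of $G$, regarded as a quotient of $R$. Define
$$\mathcal K=\bigoplus_G\mathbf C[G]\otimes V_G .$$
The maps $\partial_{GF}$, tensored with the restrictions $\mathbf C[F]\to\mathbf C[G]$, give a differential $\partial$ on $\mathcal K$. On the summand indexed by $G$, put $\mu=\sum_{a\in A\cap G}u_a\otimes a$. Since $u_a$ restricts to zero in $\mathbf C[G]$ for $a\notin G$, the operators $\mu$ and $\partial$ anticommute.

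The part of $\mathcal K$ with exponents in $C^\circ$ is $I\otimes\bigwedge L_{\mathbf C}$. Hence $E_I$ is a subcomplex of $E=E(\mathcal K)$. We also write $\widehat E=\widehat E(\mathcal K)$.

**Proposition 3.1.**

*(i) The cohomology of $(\mathcal K,\partial)$ in total degree $d$ is $Ie$, in bidegree $(d,0)$.*

*(ii) The complex $(\widehat E,\delta)$ has no cohomology in bidegree $(p,n-p)$ for $p\geq1$.*

**Proof.** In an exponent $m\in C^\circ$, the complex $\mathcal K$ is $\bigwedge_C$ with zero differential. If $m$ is in the relative interior of $G\neq C$, it is $U_G\oplus V_G$. This contains $U'_G$ as a subcomplex with acyclic quotient. The module $T_G$ lives in total degrees at most $c-1+\dim G=d-1$. So every element of $U_G'$ of degree $d$ lies in $\partial T_G$, which proves (i).

For an $R$-module $N$, the complex with terms $\bigoplus_{\dim F=i}N_F$ and the incidence differential computes the local cohomology $H^i_{\mathfrak m}(N)$ at the homogeneous maximal ideal [BH, Theorem 6.2.5]. The ring $\mathbf C[G]$ is Cohen–Macaulay [BH, Theorem 6.3.5], so its local cohomology is concentrated in degree $\dim G$.

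Take cohomology for the incidence differential first. We find that $V_G^{p,q}$ can contribute only in bidegree $(p,q+\dim G-1)$. For $G=C$, this is $(p,n)$. For $G\ne C$, the total degree is at least $d$, by (3). Neither is $(p,n-p)$ with $p\ge1$. $\square$

**Lemma 3.2.** *Let $x_0,\dots,x_j$ be a staircase in $E$ with $x_0\in\delta E$.*

*(i) If $j<n$, then $\mu x_j\in\delta E$.*

*(ii) If $j=n$, then the staircase ends at an element of $I\cap\mathfrak j$.*

**Proof.** We first find $\xi_i\in\widehat E^{\,i,n-1-i}$, with $\xi_{-1}=0$, such that
$$x_i=\delta\xi_i-\mu\xi_{i-1}\qquad(0\le i\le j).$$
The element $\xi_0$ exists by hypothesis. For $i\ge1$, the element $x_i+\mu\xi_{i-1}$ is a $\delta$-cocycle of bidegree $(i,n-i)$, so Proposition 3.1(ii) supplies $\xi_i$. It follows that
$$\mu x_j=-\delta\mu\xi_j.\tag{4}$$

Let $z_i[0]$ be the component of $\xi_i$ at the face $0$, so that $z_i\in\mathcal K^{i,n-i}$. Since $x_i$ has no such component, $\partial z_i=\mu z_{i-1}$. Hence $\mu z_j$ is a $\partial$-cocycle of bidegree $(j+1,n-j)$ and total degree $d$.

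If $j<n$, then Proposition 3.1(i) gives $\mu z_j=\partial z$ for some $z\in\mathcal K$. The element $\mu\xi_j-\delta(z[0])$ then lies in $E$. By (4), its image under $\delta$ is $-\mu x_j$.

If $j=n$, then $\xi_n=z_n[0]$, and $z_n\in R\otimes\bigwedge^n$ by (3). Thus $\mu z_n=re$ with $r\in\mathfrak j$. There are no coboundaries in $\mathcal K^{d,0}$, so Proposition 3.1(i) gives $r\in I$. Now (4) reads $\mu x_n=\pm\epsilon(re)$. $\square$

## §4. Toric Hessians

The complex $(E,\delta)$ is graded by $L$ and does not involve $f$. Its part with exponent $m$ is the sum of the spaces $V_G[F]$ over all pairs $0\ne F\subseteq G$ with $m\in G+\operatorname{span}F$. This is a finite-dimensional complex defined over $\mathbf Q$. It depends only on whether each $\ell_\rho(m)$ is positive, zero or negative.

For each of these finitely many complexes, choose a rational matrix $\eta$ of bidegree $(0,-1)$ such that
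$$\delta\eta\delta=\delta .$$
For instance, take the Moore–Penrose inverse of $\delta$. Together, these matrices give a map $\eta:E\to E$ that preserves exponents.

By (3), we have $E^{0,n}=\mathbf C[L]\,[C]$ and $E^{d,0}=\bigoplus_{\dim F=1}R_F\,e\,[F]$. Define $\pi:E^{d,0}\to I$ by taking the coefficient of $e[F]$ for one fixed ray $F$ and discarding all monomials not in $I$. Thus $\pi\epsilon(re)=r$ for $r\in I$.

**Definition 4.1.** *For $m\in C^\circ$, let*
$$w_m=\pi\,\mu\,(\eta\mu)^n\big(t^{-m}[C]\big)\in I_{d-\deg m}.\tag{5}$$
*The **toric Bezoutian** of $f$ is $\sum_{m\in C^\circ}t^m\otimes w_m$. The **toric Hessian** is the polynomial $H\in S_{d\beta-2\beta_0}$ defined by*
$$\mathbf x^2H=\sum_{m\in C^\circ}t^m\,w_m .$$

The sums are finite, because $w_m=0$ when $\deg m\ge d$. The division by $\mathbf x^2$ is possible because $t^m$ and $w_m$ both lie in $I$. Formula (5) contains $d$ factors $\mu$, each linear in $f$. So $w_m$ and $H$ are homogeneous polynomials of degree $n+1$ in the $c_a$, with rational coefficients.

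We now come to the main theorem.

**Theorem 4.2.** *Let $X$ be any projective toric variety, let $\beta$ be ample, and let $f\in S_\beta$ be nondegenerate.*

*(i) Every $r\in I$ satisfies*
$$r\equiv\sum_{m\in C^\circ}\operatorname{res}(t^mr)\,w_m\mod\mathfrak j .$$
*Thus the class of the toric Bezoutian in $W\otimes W$ is the inverse of the residue pairing on $W$.*

*(ii) For each $k$, we have $\operatorname{res}\big(\sum_{\deg m=d-k}t^mw_m\big)=\dim W_k$. In particular,*
$$\operatorname{res}(\mathbf x^2H)=\dim W .$$

*(iii) If $W\neq0$, then $H$ generates $(S/J_1(f))_{d\beta-2\beta_0}\simeq\mathbf C$.*

**Proof.** Let $y_0,\dots,y_n$ be a staircase in $E_I$ ending at $r$. Put
$$x_0=\sum_{m\in C^\circ}\operatorname{res}(t^mr)\,t^{-m}[C],\qquad x_j=(\eta\mu)^jx_0 .$$
By Proposition 2.1(ii), each monomial $t^{m'}$ in $x_0-y_0$ has $\ell_\rho(m')\ge0$ for some $\rho$. If $F$ is the corresponding facet, then $t^{m'}\in R_F$, and (3) gives $\delta(t^{m'}[F])=\pm t^{m'}[C]$. Hence $x_0-y_0\in\delta E$. In particular $\delta x_0=0$.

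Suppose that $x_0,\dots,x_j$ is a staircase and $j<n$. Lemma 3.2(i), applied to the differences $x_i-y_i$, shows that $\mu(x_j-y_j)\in\delta E$. Also $\mu y_j=\delta y_{j+1}$. Therefore $\mu x_j\in\delta E$, and so
$$\delta x_{j+1}=\delta\eta\,\mu x_j=\mu x_j .$$
By induction, $x_0,\dots,x_n$ is a staircase. By Lemma 3.2(ii), it ends at $r+r'$ for some $r'\in I\cap\mathfrak j$. Applying $\pi$ to $\mu x_n$ gives
$$\sum_m\operatorname{res}(t^mr)\,w_m=r+r',$$
which is the congruence in (i).

For $m\in C^\circ$ we have $t^m\mathfrak j\subset\mathfrak jI$, so $r\mapsto\operatorname{res}(t^mr)$ is a functional on $W$. The congruence shows that the residue pairing on $W$ is nondegenerate, with the stated inverse. It also writes the identity of $W_k$ as the sum of the operators $r\mapsto\operatorname{res}(t^mr)\,w_m$ over $\deg m=d-k$. Taking traces proves (ii), and (iii) follows. $\square$

The polynomials depend on the choice of $\eta$ and $\pi$, but the theorem shows that their classes do not. If $W=0$, then $I\subset\mathfrak j$ and $\operatorname{res}$ vanishes on $I^2$. So $I^2$ contains an element of nonzero residue exactly when $\Delta$ is not thin.

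**Remark 4.3.** One can replace $L$ by any larger lattice $L'$ on which all the $\ell_\rho$ are integral, keeping $A$ and $e$ fixed. The complexes split over the cosets of $L$, so $\tau$ is $\operatorname{res}$ extended by zero, and the proofs are unchanged. For $X=\mathbf P^n$ and the largest such $L'$, we get $R=S$ and $W\simeq S/J(f)$. Theorem 4.2 then recovers the classes of the classical Bezoutian and Hessian, up to the normalization of the residue. This version also gives a nonzero Hessian for some thin polytopes, such as those of quadrics in an odd number of variables. We do not determine all thin polytopes for which (1) is nonzero.

## §5. A Closed Formula

Suppose that $\Delta$ has an interior lattice point, and fix $m\in A\cap C^\circ$. In this case there is a generator of (1) whose formula needs no matrices.

Choose facets $F$ and $F'$ of $C$ meeting in a face $G$ of dimension $n-1$. Let $x_{\rho'}$ be the variable corresponding to $F'$, and choose $b\in A\cap F$ outside $G$. Take a general point $q\in G$, then a general point $q'\in F$ sufficiently close to $q$. Finally put $v=m+sq'$, with $s>0$ sufficiently small.

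The point $v$ is general in $C$. Otherwise some hyperplane spanned by elements of $A$ would contain both $m$ and $q'$. It would then contain $m$ and $F$, which is impossible.

**Theorem 5.1.** *Let $\gamma$ run over the $(n-1)$-element subsets of $A\cap G$ whose cone contains $q$. Then*
$$D_v-u_m\cdot x_{\rho'}\frac{\partial f}{\partial x_{\rho'}}\cdot\sum_\gamma\frac{|\det(m,b,\gamma)|}{\ell_{\rho'}(b)}\,u_\gamma\tag{6}$$
*lies in $t^mI$, and so equals $\mathbf x^2H_m$ for some $H_m\in S_{d\beta-2\beta_0}$. For every nondegenerate $f$, we have $\operatorname{res}(\mathbf x^2H_m)=1$.*

**Proof.** The subtracted term lies in $\mathfrak jI$, so the residue is $1$ by Proposition 2.1(iii). It remains to identify the terms of $D_v$ that are not in $t^mI$.

Let $\sigma$ occur in $D_v$. Since $s$ is small, $m=\sum_{a\in\sigma}\lambda_aa$ with $\lambda_a\ge0$ and $\sum\lambda_a=1$. If $m\notin\sigma$, then every $\lambda_a<1$. The exponent $\sum(1-\lambda_a)a$ of $u_\sigma/t^m$ is then interior.

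Now let $\sigma=\{m\}\cup\sigma'$. This set occurs in $D_v$ exactly when $q'\in\mathbf Rm+\operatorname{cone}(\sigma')$. We have $u_{\sigma'}\in I$ unless $\sigma'$ lies in a facet. The line $q'+\mathbf Rm$ meets the boundary of $C$ only at $q'$. So the exceptional sets $\sigma'$ are precisely the $n$-element subsets of $A\cap F$ whose cone contains $q'$.

Such a cone also contains $q$, since $q'$ is close to $q$. Because $G$ is a face and $q$ is general in it, $\sigma'=\gamma\cup\{a\}$ with $\gamma$ as in the theorem and $a\in F\setminus G$. Conversely, the cone of any such set contains a neighborhood of $q$ in $F$. Thus
$$D_v\equiv u_m\sum_\gamma\ \sum_{a\in A\cap F}|\det(m,a,\gamma)|\,u_au_\gamma\mod t^mI .$$

On the span of $F$, the forms $\det(m,\cdot\,,\gamma)$ and $\ell_{\rho'}$ both vanish on $G$, so they are proportional. Since $x_{\rho'}\partial f/\partial x_{\rho'}=\sum_a\ell_{\rho'}(a)u_a$, the displayed terms cancel in (6) against the terms with $a\in F$.

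The other subtracted terms have $a\notin F\cup F'$. The sum of the elements of $\gamma$ is in the relative interior of $G$, and the only facets containing $G$ are $F$ and $F'$. Hence $u_au_\gamma\in I$ for these terms. $\square$

For $f=c_0x^2+c_1xy+c_2y^2$ on $\mathbf P^1$, formula (6) gives $H_m=\frac12(4c_0c_2-c_1^2)$.

For the example $f=x^2z^2+x^2w^2+y^2z^2+y^2w^2+\lambda xyzw$ of [C], let $F$ and $F'$ correspond to $w$ and $y$. Then
$$H_m=(4-\lambda^2)\,x^2z^2+4\,y^2z^2-2\lambda\,xyzw .$$
As a check, sum local residues over the eight critical points of $f/\mathbf x$ in the torus. One finds that $\mathbf x^2x^2z^2$ and $\mathbf x^2y^2z^2$ have residue $1/(16-\lambda^2)$, while $\mathbf x^3$ has residue $-4/(\lambda(16-\lambda^2))$. These values give $\operatorname{res}(\mathbf x^2H_m)=1$.

## §6. Quasi-smooth Hypersurfaces and Other Fields

The classical Hessian works for every smooth hypersurface, however it meets the coordinate subspaces. The same is true here. Recall that for simplicial $X$, the polynomial $f$ is *quasi-smooth* if $f$ and the $\partial f/\partial x_\rho$ have no common zero on $X$. Put $J(f)=\langle\partial f/\partial x_\rho\rangle\subset S$.

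**Theorem 6.1.** *If $X$ is simplicial and $\Delta$ is not thin, then $H\notin J(f)$ for every quasi-smooth $f\in S_\beta$. The same holds for $H_m$ when it is defined.*

**Proof.** Consider the $R$-module
$$N=\bigoplus_{m\in C^\circ}t^m\otimes\bigwedge\Big(\bigcap_{\ell_\rho(m)=1}\ker\ell_\rho\Big)\ \subset\ I\otimes\bigwedge L_{\mathbf C}.$$
It is stable under $\mu$, because $\ell_\rho(m+a)=1$ forces $\ell_\rho(m)=1$ and $\ell_\rho(a)=0$. It contains $\mathbf x^2g\,e$ for all $g\in S_{d\beta-2\beta_0}$.

A ray $F$ lies in exactly $n$ facets, with forms $\ell_1,\dots,\ell_n$. Substitute $t^m=z_0^{\deg m}\prod_iz_i^{\ell_i(m)}$, and identify $a\in L$ with $d\log t^a$. Then $N_F$ becomes the direct summand with exponents in $L$ of
$$z_1\cdots z_n\,\Omega^\bullet_{\mathbf C[z_0^{\pm1},z_1,\dots,z_n]},$$
and $\mu$ becomes $df\wedge$. Here $f=z_0\tilde f(z_1,\dots,z_n)$, where $\tilde f$ is obtained by setting the other $x_\rho$ equal to $1$.

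At a common zero of $\tilde f$ and its partials, all the $x_\rho\,\partial f/\partial x_\rho$ vanish, and hence so do all the $\partial f/\partial x_\rho$. So $df$ is nowhere zero when $f$ is quasi-smooth.

Quasi-smoothness is an open condition. Let $\mathcal O$ be the coordinate ring of an affine open set of quasi-smooth polynomials, and take $f$ to be the universal polynomial over it. By the Nullstellensatz, $\mu$ is exact on $\mathcal O\otimes N_F$ for each ray, and hence on $\mathcal O\otimes E(N)$.

So each $\mathbf x^2g$ is the end of a staircase with coefficients in $\mathcal O$. By Proposition 2.1(ii), the function $f\mapsto\operatorname{res}(\mathbf x^2g)$ extends from the dense set of nondegenerate $f$ to an element of $\mathcal O$. For nondegenerate $f$, this functional of $g$ vanishes on $J(f)$, since $\mathbf xJ(f)\subset J_0(f)$. Its value on $H$ is the nonzero constant $\dim W$, and its value on $H_m$ is $1$. These identities persist by continuity. $\square$

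The independence of $\dim W_k$ from $f$ is known over $\mathbf C$ through Hodge theory [Bat, BM]. The Bezoutian gives an algebraic proof that is valid in every characteristic.

**Theorem 6.2.** *Define $R$, $I$, $\mathfrak j$ and $W$ over an arbitrary field $K$. Then $\dim_KW_k$ has the same value for all $f$ with $\dim_KR/\mathfrak j<\infty$.*

**Proof.** In §3, replace the complex span of $G$ by $K\otimes(L\cap\operatorname{span}G)$, and choose $\eta$ over $K$. Let $\mathcal O$ be the local ring of the coefficient space at a given nondegenerate polynomial, and use the universal $f$ over $\mathcal O$. By Nakayama's lemma, the $f_i$ generate the unit ideal in $\mathcal O\otimes R_F$ for $F\ne0$. So the construction of $\tau$ and the proof of Theorem 4.2(i) apply over $\mathcal O$, with $\tau$ in place of $\operatorname{res}$.

The $\mathcal O$-module $Q=((\mathcal O\otimes R)/\mathfrak j)_k$ is free. Indeed, $R$ is Cohen–Macaulay, so the closed and generic fibers of $Q$ have the same dimension. The map
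$$r\mapsto\sum_{m\in C^\circ}\tau(t^mr)\,w_m$$
is an idempotent of $Q$ whose image is the image of $\mathcal O\otimes I_k$. That image is therefore a free direct summand. Hence $\dim W_k$ at the given point equals its generic value. $\square$

## §7. Quadratic Relations

We return to $\mathbf C$. Period integrals of the hypersurfaces $f=0$ are governed by the better behaved GKZ system [BHo]. Its unknowns are functions $\Phi_m$ of the $c_a$, indexed by $m\in C$, and its equations are
$$\frac{\partial\Phi_m}{\partial c_a}=\Phi_{m+a},\qquad \Phi_m\,m+\sum_{a\in A}c_a\Phi_{m+a}\,a=0 .\tag{7}$$

Fix a nondegenerate base point, and let $\mathcal O$ be the ring of holomorphic germs there. By [BHo], the solutions in $\mathcal O$ form a space of dimension $\nu=\dim R/\mathfrak j$. We regard a solution as an $\mathcal O$-linear functional on $\mathcal O\otimes R$, with $\Phi(t^m)=\Phi_m$.

The forms on the compact hypersurface are indexed by interior points. Accordingly, let $\mathcal P$ be the space of families $(\Phi_m)_{m\in C^\circ}$ obtained by restricting solutions.

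Define $\vartheta$ on $\mathcal K$ and its localizations by $\vartheta(t^m\otimes x)=t^m\otimes m\,x$. This makes sense because the exponents in the summand indexed by $G$ lie in the span of $G$. The operator $\vartheta$ has square zero and anticommutes with $\mu$ and $\partial$. Put $\nabla=\mu+\vartheta$, and for $m\in C^\circ$ define
$$\widehat w_m=\pi\,\nabla(\eta\nabla)^n\big(t^{-m}[C]\big).$$
This is an element of $I$ whose coefficients are polynomials of degree at most $d$ in the $c_a$. Its part of degree $d$ in the $c_a$ is $w_m$, and it vanishes when $\deg m\ge d$.

The following theorem is the analog, for compact hypersurfaces, of the duality conjectured by Borisov and Horja and proved in [BHa].

**Theorem 7.1.** *For any two solutions $\Psi$ and $\Phi$ of (7), the function*
$$\langle\Psi,\Phi\rangle=\sum_{m\in C^\circ}(-1)^{\deg m}\,\Psi_m\,\Phi(\widehat w_m)$$
*is constant. It defines a nondegenerate bilinear form on $\mathcal P$.*

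**Proof.** Tensor the complexes with $\mathcal O$, and allow infinite sums of terms whose degrees $\deg m$ tend to $-\infty$. This adds nothing to $\mathcal O\otimes\mathcal K$. It preserves Proposition 3.1, since $\delta$ preserves exponents.

The operator $\mu$ raises degree by one, while $\vartheta$ preserves it. Solving degree by degree shows that $\nabla$ is exact on the completed $E_I$. So every $r\in\mathcal O\otimes I$ is the end of a staircase $y$ for $\nabla$. As in Proposition 2.1, for $m\in C$ the coefficient $K_m(r)$ of $t^{-m}$ in $y_0$ is well defined. It has four properties.

(a) The family $(-1)^{\deg m}K_m(r)$ satisfies the second equation in (7). To see this, take the coefficient of $t^{-m}$ in $\nabla y_0=\delta y_1$.

(b) For homogeneous $r$, we have $K_m(r)=0$ if $\deg m+\deg r<d$, and $K_m(r)=\operatorname{res}(t^mr)$ if $\deg m+\deg r=d$. Indeed, we can take $y_j$ of degree at most $\deg r-d+j$, and the terms of that degree form a staircase for $\mu$.

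(c) The operator $\Gamma_a=\partial/\partial c_a+t^a$ commutes with $\delta$ and $\nabla$. Hence
$$K_m(\Gamma_ar)=\partial K_m(r)/\partial c_a+K_{m+a}(r).$$

(d) Every solution $\Phi$ satisfies $\Phi(r)=\sum_{m\in C^\circ}K_m(r)\,\Phi(\widehat w_m)$. For this, repeat the proofs of Lemma 3.2 and Theorem 4.2(i) with $\nabla$ in place of $\mu$. The error term now lies in $\sum_i(\theta_i+f_i)(\mathcal O\otimes R)$, which $\Phi$ kills by (7).

Choose monomials $t^{m_1},\dots,t^{m_\nu}$ forming a basis of $R/\mathfrak j$ at the base point. By Nakayama's lemma and induction on degree, a family satisfying the second equation in (7) is determined by its entries at the $m_i$. Choose a homogeneous dual basis $r_1,\dots,r_\nu$ of $I/\mathfrak jI$. By (b), the matrix $(K_{m_i}(r_j))$ is block triangular and invertible over $\mathcal O$.

Together with (a), this shows that for each solution $\Psi$ there is $r\in\mathcal O\otimes I$ with
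$$K_m(r)=(-1)^{\deg m}\Psi_m\qquad\text{for all } m\in C .$$
By (d), $\langle\Psi,\Phi\rangle=\Phi(r)$. By (c) and the first equation in (7), all the $K_m(\Gamma_ar)$ vanish. Using (d) again,
$$\partial\,\Phi(r)/\partial c_a=\Phi(\Gamma_ar)=0 .$$
So the pairing is constant. By its definition, it depends only on the images of $\Psi$ and $\Phi$ in $\mathcal P$.

It remains to prove nondegeneracy. Evaluation at the base point is injective on solutions, since the values of the $\Phi_m$ give all Taylor coefficients. The numerical families satisfying the second equation in (7) form a space of dimension at most $\nu$. Hence each of them comes from a solution.

Given $r\in I$, property (a) therefore provides a solution $\Psi$ whose values at the base point are $(-1)^{\deg m}K_m(r)$. By (d), $\langle\Psi,\Phi\rangle$ is the value of $\Phi(r)$ there. So if $\langle\,\cdot\,,\Phi\rangle=0$, then every $\Phi_m$ with $m\in C^\circ$ vanishes at the base point. The derivatives of these functions are of the same form, so they vanish there too. Thus $\Phi$ is zero in $\mathcal P$. $\square$

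For the binary quadric of §5, the only term is the one with $m=(1,1)$. The theorem then says that $(4c_0c_2-c_1^2)\,\Psi_m\Phi_m$ is constant, in agreement with the period $(c_1^2-4c_0c_2)^{-1/2}$.
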